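\documentclass[leqno,12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\GG{\mathbb{G}}
\def\g{\gamma}
\def\bE{\mathbf{E}}
\def\bP{\mathbf{P}}
\def\bV{\mathbf{Var}}
\def\bC{\mathbf{Cov}}
\def\one{\mathbf{1}}
\def\dint{\textup{d}}
\def\vol{\textup{vol}}

\begin{document}

\title{\bfseries Intrinsic volumes of Gaussian polytopes:\\
the lower variance bound by counting points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short and elementary proof is given of the lower variance bound of
B\'ar\'any and Th\"ale for the intrinsic volumes of Gaussian polytopes.
It applies the Cauchy--Schwarz inequality to the intrinsic volume and the
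number of sample points outside a ball.
\end{abstract}

\section{Introduction and results}

Let $d\in\NN$ and $n\geq d+1$, and let $X_1,\ldots,X_n$ be an independent
sample from the standard Gaussian measure $\g_d$ on $\RR^d$. Its convex hull
$K_n:=[X_1,\ldots,X_n]$ is called a \textit{Gaussian polytope}. For
$\ell\in\{1,\ldots,d\}$ the $\ell$th intrinsic volume of $K_n$ is given by
Kubota's formula
\begin{equation}\label{eq:Kubota}
V_\ell(K_n)=\binom{d}{\ell}\frac{\kappa_d}{\kappa_\ell\kappa_{d-\ell}}
\int_{\GG(d,\ell)}\vol_\ell(K_n|L)\,\nu_\ell(\dint L)\,.
\end{equation}
In this formula $\kappa_j$ is the volume of the unit ball of $\RR^j$,
$\nu_\ell$ is the rotation invariant probability measure on the set
$\GG(d,\ell)$ of $\ell$-dimensional linear subspaces of $\RR^d$, and $K_n|L$
is the orthogonal projection of $K_n$ onto $L$.

\medskip

The mean of $V_\ell(K_n)$ is of order $(\log n)^{\ell/2}$, see Affentranger
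\cite{Affentranger}. Hug and Reitzner \cite{HugReitzner} bounded the variance
from above, and Calka and Yukich \cite{CalkaYukich} showed that
$(\log n)^{\frac{d+3}{2}-\ell}\,\bV[V_\ell(K_n)]$ has a finite limit. That
this limit is positive follows from the next theorem. It is due to B\'ar\'any
and Vu \cite{BaranyVu} for $\ell=d$ and to B\'ar\'any and Th\"ale
\cite{BaranyThaele} in general, and the purpose of this note is to give a
simpler proof of it.

\begin{theorem}\label{thm:Main}
For every $d\in\NN$ and $\ell\in\{1,\ldots,d\}$ there is a number
$v_{d,\ell}>0$ such that, for all sufficiently large $n$,
$$
\bV[V_\ell(K_n)]\geq v_{d,\ell}\,(\log n)^{\ell-\frac{d+3}{2}}\,.
$$
\end{theorem}

The same bound is stated in \cite{BaranyThaele} for the \textit{Gaussian
Poisson polytope} $\Pi_\lambda$, the convex hull of a Poisson point process
with intensity measure $\lambda\g_d$. Here it is a corollary of the proof, and
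no coupling of the two models is required.

\begin{corollary}\label{cor:Poisson}
For every $d\in\NN$ and $\ell\in\{1,\ldots,d\}$ there is a number
$v'_{d,\ell}>0$ such that, for all sufficiently large real $\lambda$,
$$
\bV[V_\ell(\Pi_\lambda)]\geq v'_{d,\ell}\,(\log\lambda)^{\ell-\frac{d+3}{2}}\,.
$$
\end{corollary}

The proof in \cite{BaranyThaele} builds on
\cite{BaranyFodorVigh,BaranyVu,Reitzner}. It places many small simplices along
a sphere and shows that each carries a prescribed point configuration with
probability bounded away from zero. After conditioning, it shows that these
configurations contribute independently, and estimates how moving one vertex
changes the projections onto a suitable set of subspaces. Pafis and Pandis
\cite{PafisPandis} recently extended the theorem to rotation invariant
log-concave measures with full support. They keep this strategy, but treat the
simplices by barycentric coordinates and replace the local estimate, with
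which they report some difficulties.

\medskip

The proof below needs none of these steps. Choose $r$ such that a half-space
at distance $r$ from the origin contains on average half a sample point, and
let $N$ be the number of sample points of norm at least $r$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\bV[V_\ell(K_n)]\geq\frac{\bC[V_\ell(K_n),N]^2}{\bV[N]}\,.
\end{equation}
The covariance is linear in $V_\ell(K_n)$, so by \eqref{eq:Kubota} it can be
estimated for one subspace $L$ and one point $y\in L$ at a time. If
$\|y\|\geq r$, the half-space beyond $y$ contains on average at most half a
sample point, but it contains at least one whenever $y\in K_n|L$. This surplus
of half a point gives the theorem.

The tools are classical. Inequality \eqref{eq:CS} is a weak form of the
projection onto sums of independent variables, which goes back to Hoeffding
\cite{Hoeffding}. Its Poisson counterpart is the bound by the first chaos, see
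Last and Penrose \cite{LastPenrose} and the discussion of lower variance
bounds by Schulte and Trapp \cite{SchulteTrapp}. Deleting one sample point is
the idea behind Efron's identity \cite{Efron}. Relating the event $y\in K_n$
to half-spaces through $y$ is the starting point of B\'ar\'any and Larman
\cite{BaranyLarman}. The use of orthants in Lemma~\ref{lem:Cover} is also a
standard device; for estimates of $\bP(y\in K_n)$ under general distributions
see \cite{HayakawaLyonsOberhauser}. What appears to be new is the use of
\eqref{eq:CS} for this problem, together with the covariance estimate of
Lemma~\ref{lem:Cov}.

\medskip

Section~\ref{sec:Preparations} contains three short lemmas, from which
Theorem~\ref{thm:Main} and Corollary~\ref{cor:Poisson} are deduced in
Section~\ref{sec:Proof}. No earlier result on random polytopes is used.

\section{Preparations}\label{sec:Preparations}

\subsection{Notation}

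Throughout, $d$ and $\ell$ are fixed. The notation $a_n\gg b_n$ means that
$a_n\geq c\,b_n$ for all large $n$, where $c>0$ depends only on $d$ and
$\ell$. If $a_n\gg b_n$ and $b_n\gg a_n$, we write $a_n\approx b_n$.

Put $Q(t):=\g_1([t,\infty))$ and define $r=r(n)>0$ by
$$
Q(r)=\frac{1}{2n}\,.
$$
For a Borel set $B\subset\RR^d$ let
$N(B):=\sum_{i=1}^n\one_{\{X_i\in B\}}$. Finally, set
$$
A:=\{x\in\RR^d:\|x\|\geq r\}\,,\qquad p:=\g_d(A)\,,\qquad N:=N(A)\,.
$$

\subsection{Two Gaussian estimates}

We begin with the usual tail asymptotics.

\begin{lemma}\label{lem:Tails}
We have $r^2\approx\log n$, $\;Q(r+1/r)\approx 1/n\;$ and
$\;np\approx r^{d-1}$.
\end{lemma}
\begin{proof}
For an integer $k\geq0$ and $t\geq 1$, the substitution $s=t+u/t$ gives
$$
\int_t^\infty s^ke^{-s^2/2}\,\dint s
=t^{k-1}e^{-t^2/2}\int_0^\infty\Big(1+\frac{u}{t^2}\Big)^k
e^{-u-u^2/(2t^2)}\,\dint u\,.
$$
By dominated convergence the last integral tends to $1$ as $t\to\infty$.
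Since $r\to\infty$, the case $k=0$ yields $r^{-1}e^{-r^2/2}\approx 1/n$ and
hence the first claim. It also yields the second, because
$(r+1/r)^2=r^2+2+r^{-2}$. Polar coordinates and the case $k=d-1$ give
$p\approx r^{d-2}e^{-r^2/2}\approx r^{d-1}/n$.
\end{proof}

Next we show that $K_n$ has a fair chance of reaching beyond radius $r$.

\begin{lemma}\label{lem:Cover}
There is a constant $c_1>0$, depending only on $d$, such that
$\bP(y\in K_n)\geq c_1$ for all large $n$ and all $y\in\RR^d$ with
$\|y\|\leq r+1/r$.
\end{lemma}
\begin{proof}
By rotation invariance we may take $y=(t,0,\ldots,0)$ with
$0\leq t\leq r+1/r$. As $\g_d$ is a product measure, each of the $2^d$
orthants
$$
O_\varepsilon:=\{x\in\RR^d:\varepsilon_j(x_j-y_j)>0\text{ for all }j\}\,,
\qquad\varepsilon\in\{-1,1\}^d\,,
$$
has measure at least $q:=2^{1-d}Q(r+1/r)$, and $q\gg 1/n$ by
Lemma~\ref{lem:Tails}.

If every orthant contains a sample point, then $y\in K_n$. Otherwise some
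$u\in\RR^d$ would satisfy $\langle u,X_i-y\rangle<0$ for all $i$, which fails
for $X_i\in O_\varepsilon$ when $\varepsilon$ is chosen with
$\varepsilon_ju_j\geq0$ for all $j$. Now assign to the orthants disjoint
groups of $m:=\lfloor 2^{-d}n\rfloor$ sample points each. The groups hit their
own orthants independently, each with probability at least
$1-(1-q)^m\geq 1-e^{-mq}$. Hence
$\bP(y\in K_n)\geq(1-e^{-mq})^{2^d}\gg 1$.
\end{proof}

\subsection{The effect of covering a point}

The following lemma is the main step. Its small negative term accounts for the
fixed size of the sample.

\begin{lemma}\label{lem:Cov}
Let $L\in\GG(d,\ell)$, $y\in L$ and $I:=\one_{\{y\in K_n|L\}}$. Then
$$
\bC[I,N]\geq\Big(\frac12\,\one_{\{\|y\|\geq r\}}-(\ell+1)p\Big)\,\bE[I]\,.
$$
\end{lemma}
\begin{proof}
Define $I_i$ in the same way as $I$, but with $X_i$ deleted from the sample.
Then $I_i\leq I$, and $I_i$ is independent of $X_i$. If $I=1$, then by
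Carath\'eodory's theorem $y$ is a convex combination of at most $\ell+1$ of
the projected sample points, and deleting any other point leaves $y$ covered.
Thus $\sum_{i=1}^nI_i\geq(n-\ell-1)I$. For every Borel set $B\subset A$ it
follows that
$$
\bE[I\,N(B)]\geq\sum_{i=1}^n\bE\big[I_i\one_{\{X_i\in B\}}\big]
=\g_d(B)\sum_{i=1}^n\bE[I_i]\geq(n-\ell-1)\,\g_d(B)\,\bE[I]\,.
$$
Since $\bE[N(B)]=n\g_d(B)$ and $\g_d(B)\leq p$, this gives
\begin{equation}\label{eq:AnySet}
\bC[I,N(B)]\geq-(\ell+1)\,p\,\bE[I]\,.
\end{equation}
The choice $B=A$ settles the case $\|y\|<r$.

If $\|y\|\geq r$, the half-space
$H:=\{x\in\RR^d:\langle x,y\rangle\geq\|y\|^2\}$ is contained in $A$, and
$\bE[N(H)]=nQ(\|y\|)\leq 1/2$. Every point that projects onto $y$ lies in $H$.
So if $I=1$, then $H$ meets $K_n$ and therefore contains a sample point. In
other words $I\,N(H)\geq I$, whence
$$
\bC[I,N(H)]\geq\bE[I]-\bE[I]\,\bE[N(H)]\geq\frac12\,\bE[I]\,.
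$$
Adding \eqref{eq:AnySet} with $B=A\setminus H$ proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:Main}}\label{sec:Proof}

By Lemma~\ref{lem:Tails} we have $pr^2\approx r^{d+1}/n\to0$. Let $n$ be so
large that Lemma~\ref{lem:Cover} applies, $(\ell+1)p\leq1/4$ and
$(\ell+1)pr^2\leq c_1/8$. Fix $L\in\GG(d,\ell)$. A point $y\in L$ that belongs
to $K_n$ also belongs to $K_n|L$, so Lemmas~\ref{lem:Cover} and~\ref{lem:Cov}
give
$$
\bC\big[\one_{\{y\in K_n|L\}},N\big]\geq
\begin{cases}
-(\ell+1)p & \text{if }\|y\|<r\,,\\
c_1/4 & \text{if }r\leq\|y\|\leq r+1/r\,,\\
0 & \text{if }\|y\|>r+1/r\,.
\end{cases}
$$
We integrate this first over $y\in L$ and then over $L$. Fubini's theorem
applies, because $N$ and $V_\ell(K_n)$ are square integrable, the latter being
at most a constant multiple of $(\sum_i\|X_i\|)^\ell$. Since
$(r+1/r)^\ell-r^\ell\geq r^{\ell-2}$, the first integration yields
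$$
\bC[\vol_\ell(K_n|L),N]\geq\frac{c_1}{4}\,\kappa_\ell\,r^{\ell-2}
-(\ell+1)\,p\,\kappa_\ell\,r^\ell\geq\frac{c_1}{8}\,\kappa_\ell\,r^{\ell-2}\,.
$$
By \eqref{eq:Kubota}, the second yields $\bC[V_\ell(K_n),N]\gg r^{\ell-2}$.
Moreover, $N$ is binomial, so $\bV[N]=np(1-p)\approx r^{d-1}$. Inserting both
estimates into \eqref{eq:CS} we obtain
$$
\bV[V_\ell(K_n)]\gg\frac{r^{2\ell-4}}{r^{d-1}}=r^{2\ell-d-3}
\approx(\log n)^{\ell-\frac{d+3}{2}}\,,
$$
which is the assertion of Theorem~\ref{thm:Main}.\hfill$\Box$

\begin{proof}[Proof of Corollary \ref{cor:Poisson}]
Replace $n$ by $\lambda$ and the sample by the Poisson process $\eta$, with
the convention $V_\ell(\emptyset)=0$. Lemma~\ref{lem:Tails} does not use that
$n$ is an integer. In Lemma~\ref{lem:Cover} the orthants are disjoint and thus
hit independently, so
$\bP(y\in\Pi_\lambda)\geq(1-e^{-\lambda q})^{2^d}\gg1$. In
Lemma~\ref{lem:Cov} only \eqref{eq:AnySet} needs a new justification. Adding a
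point cannot decrease $I=I(\eta)$, so the Mecke equation
\cite[Theorem 4.1]{LastPenroseBook}, which is the equality below, gives
$$
\bE[I\,N(B)]=\lambda\int_B\bE[I(\eta+\delta_x)]\,\g_d(\dint x)
\geq\lambda\g_d(B)\,\bE[I]\,.
$$
Hence $\bC[I,N(B)]\geq0$, which implies \eqref{eq:AnySet}. Finally,
$\bV[N]=\lambda p\approx r^{d-1}$, and the rest of the proof is unchanged.
\end{proof}

\end{document}
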